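\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\FC}{\mathscr{FC}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\s}{\mathbf s}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}{\Large\bf
Essential self-adjointness of the Liouville operator\\ for the Euler equation with discrete random vorticity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent Let $\nu$ be the law of a homogeneous completely random signed measure $\omega=\sum_js_j\delta_{x_j}$ on the two-dimensional torus, with L\'evy measure $\lambda$. Take $\omega$ as the vorticity of an ideal fluid. The Liouville operator $L$ of the Euler equation, defined on smooth functions of finitely many Fourier modes of $\omega$, is skew-symmetric in $L^2(\nu)$. In 2003 Albeverio and Ferrario asked whether $iL$ is essentially self-adjoint when $\lambda$ is finite. We prove that it is. More generally, $iL$ is essentially self-adjoint whenever $\lambda$ has a finite second moment and $\lambda(\{|s|\ge\eps\})=O(\log(1/\eps))$. The intensities may have both signs. The result covers the gamma and variance gamma measures, whose vortices are dense in the torus.}

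\section{Introduction}

Let $X:=\R^2/\Z^2$ be the flat torus and let $\M(X)$ be the space of finite signed measures on $X$. A discrete measure
$$\omega=\sum_j s_j\delta_{x_j}\in\M(X)$$
can serve as the vorticity of an ideal fluid. The atom $x_j$ is then a point vortex of intensity $s_j$, and the Euler equation becomes
\begin{equation}\label{ode}
\dot x_i=\sum_{j\ne i}s_jK(x_i-x_j),
\end{equation}
where $K$ is the Biot--Savart kernel. This system formally preserves Lebesgue measure. So the law $\nu$ of a homogeneous completely random measure should be an equilibrium state of the fluid. States of this kind go back to \cite{BF}; see \cite{AF2} for a survey.

The dynamics is described in $L^2(\nu)$ by the Liouville operator $L$. It differentiates functions of finitely many Fourier modes of $\omega$ along the Euler equation. The basic uniqueness question is whether $iL$ is essentially self-adjoint on these cylinder functions.

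In \cite{AF}, Albeverio and Ferrario studied the compound Poisson case, in which the number of vortices is finite. They proved Markov uniqueness and raised the question of essential self-adjointness. In \cite{Gr}, Grotto found a core of a different kind, consisting of functions of the vortex positions that vanish near collisions. In \cite{GPe}, Grotto and Peccati proved infinitesimal invariance of general completely random measures on bounded domains. As far as we know, the question of \cite{AF} has remained open, and there is no essential self-adjointness result for this operator with infinitely many vortices.

A finite vortex system has a global flow for almost all initial positions \cite{DP}, but this does not answer the question. Fourier modes do not detect the number of vortices. A tight pair of opposite vortices is close to the zero measure, and a tight pair of like vortices is close to a single vortex. Moreover, vortices can split in weak solutions of the Euler equation \cite{GPa}. One has to exclude a signed probability current through such singular configurations.

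Our main result answers the question of \cite{AF} affirmatively. It also covers all L\'evy measures with a finite second moment whose mass near zero grows at most logarithmically.

Our proof has parallels with the approach of Conache, Kondratiev and Lytvynov \cite{CKL} to diffusions on the cone of discrete Radon measures. They read a discrete measure as a configuration of points $(s_j,x_j)$ and compute by integrating out these points. They then build a metric finer than the vague one from observables living on geometric scales of the mass, control its gradient, and discard collisions. We use their configuration picture for a first order operator. In \cite{CKL}, functions of the configuration are test functions by definition. Here we must first prove that enough of them lie in the domain of the closure $\overline L$. We show that the total variation of $\omega$ does, and that $\overline L$ annihilates it. With its help we build, one range of masses at a time, bump functions that are almost constant along the dynamics.

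Several other ideas are borrowed. The construction of a stationary solution by compactness follows \cite{AC,Fl}, and our collision estimate refines that of \cite{DP}. Moments of inertia were used to localize vorticity of one sign in \cite{MP}. The use of total variation to make a linear functional coercive on signed measures comes from super-resolution \cite{CF}. The role of an Osgood condition in uniqueness for signed solutions is known from \cite{AB}.

Section~\ref{prelim} defines the operator and the measure. The theorems are stated in Section~\ref{results} and proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{The Liouville operator}

We write $|x|$ for the distance from $x\in X$ to $0$, and identify balls of radius at most $1/4$ with Euclidean balls. The kernel $K$ is odd, divergence free, and smooth on $X\setminus\{0\}$. Near $0$ it differs from $x^\perp/(2\pi|x|^2)$ by a smooth odd function. We put $K(0):=0$. These properties give
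\begin{equation}\label{K1}
|K(x)|\le C|x|^{-1},\qquad |\nabla K(x)|\le C|x|^{-2},
\end{equation}
and, for $0<|x|\le1/4$,
\begin{equation}\label{K2}
|K(x)\cdot x|\le C|x|^2,\qquad \int_X|K(y+x)-K(y)|\,dy\le C|x|\log(1/|x|).
\end{equation}

For $\omega\in\M(X)$, let $|\omega|$ be its variation, $\|\omega\|:=|\omega|(X)$, and $\la f,\omega\ra:=\int f\,d\omega$. We give $\M(X)$ the separable metric
$$d(\omega,\eta):=\big|\|\omega\|-\|\eta\|\big|+\sup\big\{|\la f,\omega-\eta\ra| : \|f\|_\infty\le1,\ \operatorname{Lip}f\le1\big\}.$$
Its Borel $\sigma$-algebra is generated by the maps $\la f,\cdot\ra$, $f\in C(X)$.

For $f\in C^\infty(X)$, put
$$H_f(x,y):=\tfrac12K(x-y)\cdot(\nabla f(x)-\nabla f(y)),\qquad B_f(\omega):=\iint H_f\,d\omega\,d\omega.$$
The function $H_f$ is symmetric, vanishes on the diagonal, and satisfies $|H_f|\le C\|\nabla^2f\|_\infty$. The weak form of the Euler equation \cite{Sch} is $\frac d{dt}\la f,\omega_t\ra=B_f(\omega_t)$.

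Let $\FC$ be the set of functions
$$F(\omega)=g(\la f_1,\omega\ra,\dots,\la f_n,\omega\ra),$$
where $n\in\N$, $g\in C_b^\infty(\R^n)$, and the $f_k$ are real trigonometric polynomials with zero mean. The Liouville operator is
$$LF(\omega):=\sum_{k=1}^n\partial_kg(\la f_1,\omega\ra,\dots,\la f_n,\omega\ra)\,B_{f_k}(\omega).$$
We work with real functions, and complexify only when speaking of $iL$.

\subsection{The random vorticity}

Let $\lambda$ be a measure on $\R\setminus\{0\}$ such that
\begin{equation}\label{A}
\int(|s|+s^2)\,d\lambda(s)<\infty.
\end{equation}
Take a Poisson configuration $\{(s_j,x_j)\}$ in $(\R\setminus\{0\})\times X$ with intensity $d\lambda(s)\,dx$. Let $\nu$ be the law of $\omega=\sum_js_j\delta_{x_j}$.

List the intensities as $\s=(s_j)_{j\ge1}\in\ell^1$ in order of decreasing absolute value, adding zeros if there are only finitely many. By the marking theorem \cite{LP}, we may take the $x_j$, $j\in\N$, to be independent, uniform on $X$, and independent of $\s$. Denote the law of $(\s,(x_j))$ by $\Pi$. We write $x_{ij}:=x_i-x_j$ and
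$$\sigma_j:=1\wedge|s_j|,\qquad M:=\sum_j|s_j|,\qquad M_1:=\sum_j\sigma_j,\qquad S:=\sum_{i\ne j}|s_is_j|.$$
Then
\begin{equation}\label{mom}
\E M^2+\E\big[S^2(1+M_1)^2\big]<\infty.
\end{equation}
Indeed, by the multivariate Mecke formula \cite{LP}, the left side is a polynomial in integrals $\int|s|^k(1\wedge|s|)^l\,d\lambda$ with $k\le2$ and $k+l\ge1$. These are finite by \eqref{A}.

Almost surely $\|\omega\|=M$ and $|B_f(\omega)|\le C\|\nabla^2f\|_\infty S$. Hence $LF\in L^2(\nu)$ for $F\in\FC$. A discrete measure is determined by its nonzero Fourier modes, so $\FC$ is dense in $L^2(\nu)$.

\section{The results}\label{results}

The first statement is known in substance \cite{AF,GPe}. It will follow from a lemma that we need anyway.

\begin{proposition}\label{sym}
Assume \eqref{A}. Then $\int (LF)G\,d\nu=-\int F\,LG\,d\nu$ for all $F,G\in\FC$.
\end{proposition}

Thus $L$ is well defined on $\nu$-classes and is closable in $L^2(\nu)$. Let $(\overline L,D(\overline L))$ be its closure. The next theorem says that the intensities are first integrals of $\overline L$.

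\begin{theorem}\label{cons}
Assume \eqref{A}. Let $h:\R\to\R$ be continuous with $|h(s)|\le C|s|$. Then the function $\omega\mapsto\sum_{x\in X}h(\omega(\{x\}))$ belongs to the kernel of $\overline L$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{A} and
\begin{equation}\label{B}
\lambda(\{|s|\ge\eps\})=O(\log(1/\eps))\quad\text{as }\eps\downarrow0.
\end{equation}
Then $(iL,\FC)$ is essentially self-adjoint in $L^2(\nu)$. In particular, this holds for every finite measure $\lambda$ with a finite second moment.
\end{theorem}

\begin{remark}
Finite $\lambda$ is the setting of \cite{AF}. Condition \eqref{B} also holds for the gamma measure, $d\lambda=\theta s^{-1}e^{-s}\one_{\{s>0\}}ds$, and for the variance gamma measure, $d\lambda=\theta|s|^{-1}e^{-|s|}ds$, for every $\theta>0$. In these two cases the vortices are almost surely dense in $X$.
\end{remark}

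\begin{remark}
The proof uses only three facts: the positions are independent, uniform and independent of $\s$; the bound \eqref{mom} holds; and $|s_j|$ decays exponentially almost surely. So Theorem~\ref{main} is also true for a fixed finite family of intensities and for the Dirichlet--Ferguson measure with uniform base. It does not cover stable L\'evy measures or Gaussian white noise.
\end{remark}

\section{The proofs}\label{proofs}

\subsection{Proof of Proposition \ref{sym}}

Consider the Polish space $\Omega:=\ell^1\times C(\R,X)^\N$. For $(\s,x(\cdot))\in\Omega$, put $\eta_t:=\sum_js_j\delta_{x_j(t)}$.

\begin{lemma}\label{stat}
There is a probability measure $P$ on $\Omega$ with the following properties.
\begin{itemize}
\item[\rm(i)] For each $t$, the pair $(\s,x(t))$ has law $\Pi$.
\item[\rm(ii)] Almost surely, each $x_i$ is locally absolutely continuous and \eqref{ode} holds for almost all $t$, with the series converging absolutely in $L^1_{\rm loc}(dt)$.
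\end{itemize}
\end{lemma}

\begin{proof}
Let $K^n$ be the convolution of $K$ with an even smooth approximate identity. It is odd and divergence free, and $K^n\to K$ in $L^{3/2}(X)$. Let $P_n$ be the law of the solution of
$$\dot x_i=\sum_{j\le n}s_jK^n(x_{ij}),\quad i\in\N,$$
with initial law $\Pi$. For $N\ge n$, the first $N$ equations form a smooth divergence free system on $X^N$. Hence $P_n$ satisfies (i). It follows that
$$\E_n\int_{-T}^T|\dot x_i|^{3/2}\,dt\le CT\,\E M^{3/2}.$$
So $(P_n)$ is tight, and any limit point $P$ satisfies (i).

Fix $i$, $t$ and $f\in C^\infty(X)$. The function
$$R_l:=1\wedge\Big|f(x_i(t))-f(x_i(0))-\int_0^t\nabla f(x_i)\cdot\sum_{j\le l}s_jK^l(x_{ij})\,dt'\Big|$$
is bounded and continuous on $\Omega$. By (i), for $n\ge l$,
$$\E_nR_l\le C|t|\Big(\E\sum_{j>l}|s_j|+\|K^n-K^l\|_{L^1}\E M\Big).$$
Letting $n\to\infty$ and then $l\to\infty$, we get $\E_PR_l\to0$. Again by (i), under $P$ the series in \eqref{ode} converges absolutely in $L^1(P\otimes dt)$ on bounded time intervals, and $\sum_{j\le l}s_jK^l(x_{ij})$ tends to it in that space. Taking rational $t$ and $f$ a trigonometric monomial gives (ii).
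\end{proof}

Since $\E\sum_{i\ne j}|s_is_j|\,|K(x_{ij})|<\infty$, we may sum \eqref{ode} and symmetrize. This gives $\frac d{dt}\la f,\eta_t\ra=B_f(\eta_t)$ for almost all $t$. Hence $F(\eta_1)-F(\eta_0)=\int_0^1LF(\eta_t)\,dt$ for $F\in\FC$. Taking expectations, we get $\int LF\,d\nu=0$. Applied to $FG$, this proves Proposition~\ref{sym}. \qed

\subsection{Proof of Theorem \ref{cons}}

\begin{lemma}\label{calc}
{\rm(i)} Let $F_1,\dots,F_n\in D(\overline L)$ and let $g\in C^\infty(\R^n)$ have bounded gradient. Then $g(F_1,\dots,F_n)\in D(\overline L)$, and $\overline L$ acts on it by the chain rule.

{\rm(ii)} If $f\in C^\infty(X)$ has zero mean, then $\la f,\cdot\ra\in D(\overline L)$ and $\overline L\la f,\cdot\ra=B_f$.
\end{lemma}

\begin{proof}
For (i), approximate each $F_k$ in the graph norm by elements of $\FC$, and use dominated convergence along a subsequence. For (ii), use $n\tanh(\la f_n,\cdot\ra/n)\in\FC$, where $f_n\to f$ in $C^2$.
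\end{proof}

Fix $h\in C_0^\infty(\R\setminus\{0\})$. Fix also a smooth radial function $\psi$ on $\R^2$, supported in the unit ball, with $\int\psi=0$. For $\delta\le1/16$, put $\psi_\delta:=\psi(\cdot/\delta)$ and
$$w(z):=\sum_ks_k\psi_\delta(x_k-z),\qquad Q_\delta(\omega):=\delta^{-2}\int_Xh(w(z))\,dz.$$
By Lemma~\ref{calc}, $z\mapsto h(w(z))$ takes values in $D(\overline L)$, and it is continuous in the graph norm. Hence $Q_\delta\in D(\overline L)$ and
$$\overline LQ_\delta=\sum_{i\ne j}s_is_jI_{ij},\qquad I_{ij}:=\delta^{-2}\int_Xh'(w(z))H^z(x_i,x_j)\,dz,$$
where $H^z:=H_{\psi_\delta(\cdot-z)}$. The point of the next lemma is that the singular two-body terms cancel.

\begin{lemma}\label{three}
With $C$ independent of $\delta$,
$$|\overline LQ_\delta|\le C\sum_{i\ne j}|s_is_j|\one_{\{|x_{ij}|\le2\delta\}}+C\sum_{i,j,k\ \rm distinct}|s_is_j|\sigma_k\,\frac{\one_{\{|x_{ik}|\le2\delta\}}}{\delta(\delta+|x_{ij}|)}.$$
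\end{lemma}

\begin{proof}
Let $I_{ij}^0$ be defined like $I_{ij}$, with $w$ replaced by
$$w_{ij}(z):=s_i\psi_\delta(x_i-z)+s_j\psi_\delta(x_j-z).$$
The function $H^z(x_i,x_j)$ vanishes unless $z$ is within $\delta$ of $x_i$ or $x_j$. It is bounded by $C\delta^{-1}(\delta+|x_{ij}|)^{-1}$. For such $z$, since $h'$ is bounded and Lipschitz,
$$|h'(w(z))-h'(w_{ij}(z))|\le C\sum_{k\ne i,j}\sigma_k\big(\one_{\{|x_{ik}|\le2\delta\}}+\one_{\{|x_{jk}|\le2\delta\}}\big).$$
So the differences $I_{ij}-I^0_{ij}$ contribute at most the second sum.

Next, $I_{ij}^0=\frac12K(x_{ij})\cdot v$, where
$$v:=\delta^{-2}\int_Xh'(w_{ij}(z))\big((\nabla\psi_\delta)(x_i-z)-(\nabla\psi_\delta)(x_j-z)\big)\,dz.$$
If $|x_{ij}|>2\delta$, the two bumps have disjoint supports, and $v=0$ because $\psi$ is radial. If $|x_{ij}|\le2\delta$, then $w_{ij}$ is invariant under reflection in the line through $x_i$ and $x_j$. Hence $v$ is parallel to $x_{ij}$. Since $|v|\le C/\delta$, \eqref{K2} gives $|I_{ij}^0|\le C|x_{ij}|/\delta\le C$.
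\end{proof}

We now average over scales. For $n\ge4$, put
$$Q^{(n)}:=\frac1n\sum_{l=n+1}^{2n}Q_{2^{-l}},\qquad q_n(x):=\frac1{4^{-n}+|x|}.$$
We have $\sum_{l=n+1}^{2n}2^l\one_{\{|x|\le2^{1-l}\}}\le Cq_n(x)$. So Lemma~\ref{three} yields
$$|\overline LQ^{(n)}|\le C\sum_{i\ne j}|s_is_j|\one_{\{|x_{ij}|\le2^{-n}\}}+\frac Cn\sum_{i,j,k\ \rm distinct}|s_is_j|\sigma_k\,q_n(x_{ik})q_n(x_{ij}).$$
Given $\s$, the variables $x_{ik}$ and $x_{ij}$ are independent and uniform. Also $\|q_n\|_{L^2}^2\le Cn$ and $\|q_n\|_{L^1}\le C$. By Minkowski's inequality,
$$\E\big[|\overline LQ^{(n)}|^2\mid\s\big]\le CS^2(1+M_1)^2,\qquad \E\big[|\overline LQ^{(n)}|\mid\s\big]\le\frac Cn\,S(1+M_1).$$
In view of \eqref{mom}, $\overline LQ^{(n)}\to0$ weakly in $L^2(\nu)$.

Put $\tilde h(s):=\int_{\R^2}h(s\psi(z))\,dz$. If $\omega$ has finitely many atoms, then $Q_\delta(\omega)=\sum_j\tilde h(s_j)$ for small $\delta$. Moreover, $|Q_\delta(\omega)-Q_\delta(\omega')|\le C\|\omega-\omega'\|$ uniformly in $\delta$. Hence $Q^{(n)}\to\sum_j\tilde h(s_j)$ almost surely, with $|Q^{(n)}|\le CM$. The graph of $\overline L$ is weakly closed, so
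$$\sum_j\tilde h(s_j)\in\ker\overline L.$$

It remains to pass from $\tilde h$ to $h$. Let $\gamma$ be smooth, radial and supported in the unit ball, with $0\le\gamma\le1$. Choose $\psi(z)=\gamma(mz)-m^{-2}\gamma(z)$, $m\in\N$. As $h$ vanishes near $0$,
$$m^2\tilde h(s)=\int_{\R^2}h\big(s\gamma(y)-sm^{-2}\gamma(y/m)\big)\,dy\to\int_{\R^2}h(s\gamma(y))\,dy\quad\text{as }m\to\infty.$$
When $\gamma$ increases to the indicator of the open unit ball, the last integral tends to $\pi h(s)$. Finally, any $h$ as in the theorem is a pointwise limit of functions from $C_0^\infty(\R\setminus\{0\})$. In each of these three limits the functions can be bounded by $C|s|$, so the sums over $j$ converge in $L^2(\nu)$. Since $\ker\overline L$ is closed, the theorem follows. \qed

\subsection{Proof of Theorem \ref{main}}

The proof has six steps.

\medskip
{\it Step 1.} We enlarge the class of test functions. By Theorem~\ref{cons}, both $\|\omega\|$ and $\omega(X)$ belong to $\ker\overline L$. In particular, Lemma~\ref{calc}(ii) holds for every $f\in C^\infty(X)$.

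Let $T>0$. Consider a function on $[-T,T]\times\M(X)$ of the form
$$F(t,\omega)=g\big(\|\omega\|,\la f_1(t),\omega\ra,\dots,\la f_n(t),\omega\ra\big),$$
where $g=g(y_0,\dots,y_n)$ is smooth and each $t\mapsto f_k(t)\in C^\infty(X)$ is continuously differentiable. Using this representation, define at every $(t,\omega)$
$$\dot F:=\sum_{k=1}^n\frac{\partial g}{\partial y_k}\,\big(\la\partial_tf_k(t),\omega\ra+B_{f_k(t)}(\omega)\big).$$
We call $F$ {\it admissible} if $g\in C_b^\infty$. In that case Lemma~\ref{calc} gives $F(t,\cdot)\in D(\overline L)$ and
\begin{equation}\label{dot}
\dot F=\partial_tF+\overline LF\qquad\nu\text{-a.e.}
\end{equation}

\medskip
{\it Step 2.} We single out good trajectories. For $(\s,x(\cdot))\in\Omega$ and given $T$, put
$$\Lambda_N:=1+\sup_{|t|\le T}\ \max_{i\le N}\sum_{j\le N,\ j\ne i}\frac{|s_j|}{|x_{ij}(t)|^2}.$$
A solution of \eqref{ode} is called {\it regular} if $|s_j|\le Ae^{-aj}$ for some $A,a>0$ and if, for every $T\in\N$,
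\begin{gather}
\inf_{i\ne j}\ \inf_{|t|\le T}\ ij\,|x_{ij}(t)|>0,\label{R1}\\
\sum_{k=1}^\infty\frac{2^k}{\Lambda_{2^k}}=\infty.\label{R2}
\end{gather}
Regular solutions form a Borel set $\Omega_0\subset\Omega$.

\begin{lemma}\label{reg}
$P(\Omega_0)=1$.
\end{lemma}

\begin{proof}
By \eqref{B}, the number of $j$ with $|s_j|\ge e^{-n}$ is a Poisson variable with mean at most $Cn$. By the Chernoff bound and the Borel--Cantelli lemma, it is at most $2Cn$ for all large $n$. This gives the exponential decay.

Fix $T$. We claim that, for $i\ne j$ and $r\le1/8$,
\begin{equation}\label{coll}
P\Big(\inf_{|t|\le T}|x_{ij}(t)|\le r\Big)\le Cr^2\log(1/r),
\end{equation}
with $C$ independent of $i,j,r$. Fix a smooth function $\vartheta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $f(x):=\vartheta(|x|/r)$. By Lemma~\ref{stat}, the probability in \eqref{coll} is at most
$$\E f(x_{ij}(0))+\E\int_{-T}^T|\nabla f(x_{ij})\cdot\dot x_{ij}|\,dt,$$
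where
$$\dot x_{ij}=(s_i+s_j)K(x_{ij})+\sum_{k\ne i,j}s_k\big(K(x_{ik})-K(x_{jk})\big).$$
The gradient of $f$ is radial, bounded by $C/r$, and supported in $\{|x|\le2r\}$, a set of area $4\pi r^2$. By \eqref{K2}, $|\nabla f\cdot K|\le C$. Integrating first over $x_k$ and using \eqref{K2} again, we find that the $k$th term contributes at most $C\E|s_k|\,r^2\log(1/r)$. As $\E M<\infty$, \eqref{coll} follows.

Take $r=c/(ij)$ in \eqref{coll}, sum over $i\ne j$, and let $c\downarrow0$. This proves \eqref{R1}.

Next, put
$$Y_i:=\sup_{j\ne i}\ \sup_{|t|\le T}\ j^{-2}|x_{ij}(t)|^{-2}.$$
By \eqref{coll}, $P(Y_i>y)\le Cy^{-1}\log y$ for $y\ge64$. So for $\beta\ge64$ and $k\ge1$, the event $G_k:=\{\max_{i\le2^k}Y_i\le\beta k2^k\}$ satisfies
$$P(G_k)\ge1-\eps_\beta,\qquad\eps_\beta:=C\beta^{-1}\log\beta.$$
On $G_k$ we have $\Lambda_{2^k}\le1+\beta k2^k\sum_jj^2|s_j|$. Hence \eqref{R2} holds almost surely on the event that $\sum_kk^{-1}\one_{G_k}=\infty$. For $G:=\{\sum_kk^{-1}\one_{G_k}\le n\}$,
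$$n\ge\sum_kk^{-1}P(G\cap G_k)\ge\sum_kk^{-1}\big(P(G)-\eps_\beta\big),$$
which forces $P(G)\le\eps_\beta$. Letting $n\to\infty$ and then $\beta\to\infty$ proves \eqref{R2}.
\end{proof}

{\it Step 3.} We construct a functional that measures the distance to the $N$ strongest vortices of a regular solution. In Steps 3--5, $T\in\N$ and a regular solution are fixed. The constants $C$ may depend on them, but not on $N$, $t$ or $\omega$. The measure $\omega\in\M(X)$ is arbitrary.

By \eqref{R1}, there is $r_0\in(0,1/10)$ with $|x_{ij}(t)|\ge r_0/(ij)$ for $|t|\le T$. So the series in \eqref{ode} converges uniformly and each $x_i$ is $C^1$. For $i\le N$,
\begin{equation}\label{trunc}
\dot x_i=\sum_{j\le N,\ j\ne i}s_jK(x_{ij})+e_i,\qquad|e_i|\le CN^2e^{-aN},\qquad|\dot x_i|\le CN.
\end{equation}
Put $\rho:=r_0/(10N^2)$, so that $|x_{ij}|\ge10\rho$ for distinct $i,j\le N$. From now on $i$ and $j$ range over $1,\dots,N$. Define
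$$U_i:=\{|x-x_i|<2\rho\},\qquad V_i:=\{|x-x_i|\le\rho\},\qquad O:=X\setminus\bigcup_iV_i.$$
Let $\tau_i\in\{-1,1\}$ satisfy $\tau_is_i=|s_i|$. Fix a smooth nondecreasing function $\varphi$ on $[0,\infty)$ with $\varphi(r)=r^2$ for $r\le1$ and $\varphi(r)=2$ for $r\ge2$. Put
$$p(x):=\rho^2\varphi\big(\min_i|x-x_i|/\rho\big),\qquad\chi_i(x):=\vartheta(|x-x_i|/\rho),$$
and
$$\Phi:=\tau_i(p-2\rho^2)\ \text{ on }U_i,\qquad\Phi:=0\ \text{ outside }\bigcup_iU_i.$$
These functions are smooth. We have $|\nabla\Phi|\le C\sqrt p$ and $|\nabla^2\Phi|\le C$. On $U_i$, the vector $\nabla\Phi(x)$ is parallel to $x-x_i$, and $|x-x_i|\le2\sqrt{p(x)}$.

Define
$$J:=2\rho^2\|\omega\|+\la\Phi,\omega\ra,\qquad m_i:=\la\chi_i,\omega\ra-s_i,\qquad W_N:=J+N\rho^{-2}\sum_im_i^2.$$
Write $|\omega|=\omega'+\omega''$, where $\omega''$ is the part of $|\omega|$ in the sets $U_i$ on which $\omega$ has the sign $-\tau_i$. Then
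$$J=\la p,\omega'\ra+\la4\rho^2-p,\omega''\ra.$$
Since $0\le p\le2\rho^2$, and $p\ge\rho^2$ on $O$, we get
\begin{equation}\label{coer}
\la p,|\omega|\ra\le J,\qquad|\omega|(O)\le J/\rho^2,\qquad2\omega''(X)\le J/\rho^2.
\end{equation}
This coercivity on signed measures is the reason for Theorem~\ref{cons}. By the Cauchy--Schwarz inequality, we also have $\sum_i|m_i|\le\rho\sqrt{W_N}$.

Put $b_i:=\omega(V_i)$ and $\bar b_i:=|\omega|(V_i)=\tau_ib_i+2\omega''(V_i)$. Suppose that $W_N\le\rho^{12}$. Then $J/\rho^2\le\rho\sqrt{W_N}$, and \eqref{coer} gives
\begin{equation}\label{mass}
\sum_i|b_i-s_i|\le2\rho\sqrt{W_N},\qquad\sum_i\big|\bar b_i-|s_i|\big|\le3\rho\sqrt{W_N}.
\end{equation}
Consequently,
\begin{equation}\label{schur}
\|\omega\|\le C,\qquad\sum_{j\ne i}\bar b_j|x_{ij}|^{-2}\le\Lambda_N.
\end{equation}

\begin{lemma}\label{comp}
For all large $N$ and all $|t|\le T$, we have $e^{-aN/4}\le\rho^{12}$ and
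\begin{align*}
d(\omega,\eta_t)\le e^{-aN}\quad&\Longrightarrow\quad W_N<e^{-aN/2},\\
W_N\le e^{-aN/4}\quad&\Longrightarrow\quad d(\omega,\eta_t)<e^{-aN/16}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\eta^N:=\sum_{i\le N}s_i\delta_{x_i}$ and $d':=d(\omega,\eta^N)$. Then $d(\eta^N,\eta_t)\le Ce^{-aN}$. Both $J$ and the $m_i$ vanish at $\eta^N$. Hence $J\le Cd'$ and $|m_i|\le Cd'/\rho$, so that
$$W_N\le Cd'+CN^{10}(d')^2.$$
This gives the first implication.

Now let $W_N\le\rho^{12}$. If $\|f\|_\infty\le1$ and $\operatorname{Lip}f\le1$, then
$$|\la f,\omega-\eta^N\ra|\le\la\sqrt p,|\omega|\ra+\sum_i|b_i-s_i|+|\omega|(O).$$
Also,
$$\big|\|\omega\|-\|\eta^N\|\big|\le\sum_i\big|\bar b_i-|s_i|\big|+|\omega|(O).$$
By \eqref{coer}--\eqref{schur}, $d'\le C\sqrt{W_N}$. This gives the second implication.
\end{proof}

{\it Step 4.} We estimate the derivative of $W_N$. The bound must not lose any power of $\rho$.

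\begin{lemma}\label{der}
If $W_N\le\rho^{12}$, then $|\dot W_N|\le C(\Lambda_NW_N+e^{-aN})$.
\end{lemma}

\begin{proof}
Write $H:=H_\Phi$ and
$$R(x,y):=H(x,y)-\sum_j\one_{V_j}(y)H(x,x_j)-\sum_i\one_{V_i}(x)H(x_i,y).$$
Since $\nabla\Phi(x_j)=0$, we have $H(x,x_j)=\frac12K(x-x_j)\cdot\nabla\Phi(x)$. Therefore
\begin{equation}\label{split}
\dot J=\int\Big(\partial_t\Phi(x)+\nabla\Phi(x)\cdot\sum_jb_jK(x-x_j)\Big)d\omega(x)+\iint R\,d\omega\,d\omega.
\end{equation}

We first bound the symmetric function $R$. Note that $\nabla\Phi(x)=2\tau_i(x-x_i)$ on $V_i$. There are four cases.

(a) Let $x,y\in V_i$. Then $H(x,y)=\tau_iK(x-y)\cdot(x-y)$, and the same formula holds with $x$ or $y$ replaced by $x_i$. By \eqref{K2}, $|R|\le C(p(x)+p(y))$.

(b) Let $x\in V_i$ and $y\in V_j$ with $i\ne j$. Then
$$R=\tau_i\big(K(x-y)-K(x-x_j)\big)\cdot(x-x_i)-\tau_j\big(K(x-y)-K(x_i-y)\big)\cdot(y-x_j).$$
By \eqref{K1}, $|R|\le C(p(x)+p(y))|x_{ij}|^{-2}$.

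(c) Let $x\in O$ and $y\in V_j$. Then $R=H(x,y)-H(x,x_j)$, and we claim that $|R|\le C\sqrt{p(y)}/\rho$. If $|y-x_j|>\rho/2$, this follows from $|H|\le C$. Otherwise, the segment from $x_j$ to $y$ stays at distance at least $\rho/2$ from $x$, and we use $|\nabla_yH(x,y)|\le C/|x-y|$.

(d) Let $x,y\in O$. Then $|R|=|H|\le C$.

By \eqref{coer}, \eqref{schur} and $J\le\rho^{12}$, these bounds give
\begin{equation}\label{quad}
\Big|\iint R\,d\omega\,d\omega\Big|\le C\Lambda_NJ+C\rho^{-3}J^{3/2}+C\rho^{-4}J^2\le C\Lambda_NJ.
\end{equation}

The first integrand in \eqref{split} vanishes outside $\bigcup_iU_i$. On $U_i$ we have $\partial_t\Phi=-\nabla\Phi\cdot\dot x_i$. So by \eqref{trunc} the integrand equals
\begin{multline*}
b_i\nabla\Phi(x)\cdot K(x-x_i)+\nabla\Phi(x)\cdot\sum_{j\ne i}s_j\big(K(x-x_j)-K(x_{ij})\big)\\
+\nabla\Phi(x)\cdot\Big(\sum_{j\ne i}(b_j-s_j)K(x-x_j)-e_i\Big).
\end{multline*}
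The first term is at most $Cp$ in absolute value, by \eqref{K2}. The second is at most $C\Lambda_Np$, by \eqref{K1}. The third is at most $C\sqrt p\,(\sqrt{W_N}+|e_i|)$, by \eqref{mass} and $|K(x-x_j)|\le C/\rho$. Integrating against $|\omega|$ and adding \eqref{quad}, we obtain
$$|\dot J|\le C\Lambda_NJ+C\sqrt J\big(\sqrt{W_N}+\max_i|e_i|\big)\le C(\Lambda_NW_N+e^{-aN}).$$

Finally, $\nabla\chi_i$ vanishes outside $O$. Hence $H_{\chi_i}(x,y)=0$ unless $x\in O$ or $y\in O$. Moreover, $|H_{\chi_i}|\le C\rho^{-2}$ and $|\partial_t\chi_i|\le C\rho^{-2}\one_O$, where we used \eqref{trunc} and $N\le1/\rho$. Thus $|\dot m_i|\le C\rho^{-2}|\omega|(O)\le C\rho^{-4}J$, and
$$N\rho^{-2}\sum_i|m_i\dot m_i|\le C\rho^{-6}\sqrt{W_N}\,J\le CJ.$$
Together with the bound on $\dot J$, this proves the lemma.
\end{proof}

{\it Step 5.} We combine different scales into one almost invariant bump function.

\begin{proposition}\label{bump}
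For each $\eps>0$, there are $\delta>0$ and an admissible function $\Psi$ with values in $[0,1]$ such that $|\dot\Psi|\le\eps$ on $[-T,T]\times\M(X)$ and
$$\Psi(0,\omega)=1\ \text{ if }d(\omega,\eta_0)\le\delta,\qquad\Psi(0,\omega)=0\ \text{ if }d(\omega,\eta_0)\ge\eps.$$
\end{proposition}

\begin{proof}
Fix a smooth function $\Theta:\R\to[0,1]$ that equals $0$ on $(-\infty,a/4]$ and $1$ on $[a/2,\infty)$. Put
$$\Psi_N:=\Theta(-N^{-1}\log W_N),$$
with value $1$ where $W_N=0$. Since $J\ge0$, we can write $\Psi_N$ as a compactly supported smooth function of $(J,m_1,\dots,m_N)$. So it is admissible.

Let $N$ be large. By Lemma~\ref{comp}, $\Psi_N=1$ if $d(\omega,\eta_t)\le e^{-aN}$, and $\Psi_N=0$ if $d(\omega,\eta_t)\ge e^{-aN/16}$. The derivative $\dot\Psi_N$ vanishes unless $e^{-aN/2}\le W_N\le e^{-aN/4}$. In that range, Lemmas~\ref{comp} and \ref{der} give
$$|\dot\Psi_N|\le C\Lambda_N/N,\qquad e^{-aN}<d(\omega,\eta_t)<e^{-aN/16}.$$
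For given $(t,\omega)$, the last two inequalities hold for at most four values of $N$ of the form $2^k$.

Put $c_k:=2^k/\Lambda_{2^k}$ and
$$\Psi:=\Big(\sum_{k=k_0}^{k_1}c_k\Big)^{-1}\sum_{k=k_0}^{k_1}c_k\Psi_{2^k}.$$
Then $|\dot\Psi|\le4C/\sum_{k=k_0}^{k_1}c_k$. Choose $k_0$ so large that the estimates above apply and $\exp(-a2^{k_0}/16)\le\eps$. By \eqref{R2}, we can then choose $k_1$ so that $|\dot\Psi|\le\eps$. The proposition holds with $\delta:=\exp(-a2^{k_1})$.
\end{proof}

{\it Step 6.} We conclude by duality. A densely defined symmetric operator $A$ is essentially self-adjoint if $A+i$ and $A-i$ have dense ranges \cite[Section~VIII.2]{RS}. The operator $L$ is real. So it suffices to take $\kappa\in\{-1,1\}$ and a real $u\in L^2(\nu)$ with
$$\int u\,(LF-\kappa F)\,d\nu=0\qquad\text{for all }F\in\FC,$$
and to show that $u=0$.

This identity extends to $D(\overline L)$. For admissible $\Psi$ we have $|\partial_t\Psi|\le C\|\omega\|$, so we may differentiate under the integral. By \eqref{dot},
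$$\frac d{dt}\Big(e^{\kappa t}\int u\,\Psi(t,\cdot)\,d\nu\Big)=e^{\kappa t}\int u\,\dot\Psi(t,\cdot)\,d\nu.$$
Integrating between $0$ and $-\kappa T$, we get
\begin{equation}\label{dual}
\Big|\int u\,\Psi(0,\cdot)\,d\nu\Big|\le\big(e^{-T}\sup|\Psi|+\sup|\dot\Psi|\big)\|u\|_{L^1(\nu)}.
\end{equation}

Let $Z\subset\M(X)$ be a compact set whose points are initial values of regular solutions. Fix $T\in\N$ and $\eps>0$. Apply Proposition~\ref{bump} at each point of $Z$, and cover $Z$ by finitely many of the resulting $\delta$-balls. Let $\Psi^1,\dots,\Psi^n$ be the corresponding functions. Choose $\alpha>0$ with $\alpha^{-1}\log n\le\eps$, and put
$$\Psi:=\alpha^{-1}\log\sum_{l=1}^ne^{\alpha\Psi^l}.$$
This function is admissible, and $\max_l\Psi^l\le\Psi\le\max_l\Psi^l+\eps$. Its derivative $\dot\Psi$ is at each point a convex combination of the $\dot\Psi^l$. Hence $|\dot\Psi|\le\eps$.

Furthermore, $\Psi(0,\cdot)\in[1,1+\eps]$ on $Z$, and $\Psi(0,\cdot)\in[0,\eps]$ at distance at least $\eps$ from $Z$. So $\Psi(0,\cdot)\to\one_Z$ pointwise and boundedly as $\eps\downarrow0$. By \eqref{dual},
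$$\Big|\int_Zu\,d\nu\Big|\le e^{-T}\|u\|_{L^1(\nu)}.$$
Since $T$ is arbitrary, $\int_Zu\,d\nu=0$.

Now let $\mathcal A\subset\M(X)$ be a Borel set. The map $(\s,x(\cdot))\mapsto\eta_0$ is continuous from $\Omega_0$ to $(\M(X),d)$, because $\|\eta_0\|=\sum_j|s_j|$ on $\Omega_0$. By Lemma~\ref{reg} and inner regularity of $P$, the set $\Omega_0\cap\{\eta_0\in\mathcal A\}$ contains compact sets of probability arbitrarily close to $\nu(\mathcal A)$. Their images are sets $Z\subset\mathcal A$ of the kind just considered, with $\nu(\mathcal A\setminus Z)$ arbitrarily small. Hence $\int_{\mathcal A}u\,d\nu=0$ for every $\mathcal A$, and $u=0$. \qed

\end{document}
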